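\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Rs}{\mathcal{R}}
\def\Hsp{\mathfrak{H}}
\def\Aess{A_{ess}}
\def\Adisc{A_{disc}}
\numberwithin{equation}{section}

\title{A short proof of the similarity criterion for indefinite
Sturm-Liouville operators with finite-zone potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Subj-class: Spectral Theory

MSC-class: 47E05, 34B24 (Primary) 34L10, 47B50 (Secondary)

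\begin{abstract}
The operator $A=(\sgn x)(-d^2/dx^2+q(x))$ with a finite-zone potential $q$ is
considered. Karabash and Malamud described, in terms of Weyl functions, when
the part $\Aess$ of $A$ associated with the essential spectrum is similar to a
selfadjoint operator. A short proof of their theorem is given, including the
absolute continuity of the spectrum. It compares the resolvent of $A$ with the
resolvents of finitely many selfadjoint operators. Weighted estimates of the
Hilbert transform, characteristic functions and Krein space theory are not
used.
\end{abstract}

\section{Introduction}

This paper deals with the nonselfadjoint operator
\begin{equation}\label{e A}
A=JL=(\sgn x)\Bigl(-\frac{d^2}{dx^2}+q(x)\Bigr),\qquad \dom A=\dom L,
\end{equation}
in $L^2(\R)$. Here $J$ is multiplication by $\sgn x$, and $L=-d^2/dx^2+q$ is
selfadjoint. An operator $T$ is \emph{similar to a selfadjoint operator} if
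$VTV^{-1}$ is selfadjoint for some bounded, boundedly invertible $V$.

For uniformly positive $L$, the operator $A$ has this property by the work of
\'Curgus and Langer \cite{CL89}. The case $q=0$ was settled by \'Curgus and
Najman \cite{CN95}, and decaying potentials were treated by Faddeev and
Shterenberg \cite{FSh00}. Karabash and Malamud \cite{KM} gave a complete answer
for finite-zone potentials, with no positivity assumption on $L$. In this case
$A=\Aess\dotplus\Adisc$, where $\Adisc$ acts in a finite-dimensional space.
With $M_\pm$ denoting the Weyl functions of $A$ on the two half-lines, their
result reads as follows (see Theorem \ref{t main} and Corollaries \ref{c ac},
\ref{c pos} below).

\medskip
{\it For a finite-zone potential, the condition
\begin{equation}\label{e cond}
\frac{\im M_+(\eta+i0)+\im M_-(\eta+i0)}{M_+(\eta+i0)-M_-(\eta+i0)}\in L^\infty(\R)
\end{equation}
is necessary and sufficient for $\Aess$ to be similar to a selfadjoint
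operator. That operator then has absolutely continuous spectrum.}
\medskip

The proof in \cite{KM} reduces the problem to two-weight estimates of the
Hilbert transform. These are established by constructing auxiliary functions of
the Smirnov class and Muckenhoupt weights. Absolute continuity is obtained by
factorizing the characteristic function. Karabash, Kostenko and Malamud
\cite[Subsection 6.2]{KKM} later found a simple proof of similarity for
$L\ge0$. It uses the Krein-Langer spectral function of $A$ and the regularity
of its critical point $\infty$. The Weyl function criteria of \cite{Kos13,CD15}
also assume nonnegativity, which excludes overlapping bands of $L$ and $-L$. We
know of no earlier proof of the full theorem other than the original one.

Our proof rests on the identity
\begin{equation}\label{e key}
\Rs_A(\la)-\Rs_{A_0}(\la)=\theta_a(\la)\bigl(\Rs_{B_a}(\la)-\Rs_{A_0}(\la)\bigr)J,
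\qquad \theta_a:=\frac{M_++M_--2a}{M_+-M_-},
\end{equation}
in which $A_0$ and $B_a$, $a\in\R$, are selfadjoint. Comparison with such
operators is an idea of \cite[Subsection 5.3]{KM} (for $a=0$) and of
\cite[Section 3]{KKM} (for any fixed $a$). The latter paper also localizes it
at $0$ and $\infty$ when $L\ge0$. In general no single $\theta_a$ is bounded,
even under \eqref{e cond}. What we add is that $a$ may vary from point to
point. Condition \eqref{e cond} supplies, at each point of
$\sigma_{ess}(A)\cup\{\infty\}$, a value of $a$ for which $\theta_a$ is locally
bounded. Finitely many values suffice by compactness, and the resulting
resolvent estimates are simply added. No spectral function of $A$ is needed for
this, and hence no positivity.

For necessity we follow Karabash and Kostenko \cite{KK08}. Absolute continuity
is read off from the Green function. We take for granted only classical Weyl
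theory, the form of finite-zone Weyl functions, and textbook analysis and
operator theory. The resolvent criterion of similarity is proved in the
direction that we use.

\medskip
{\bf Notations.}
We write $\Rs_T(\la)=(T-\la)^{-1}$ and $\la=\eta+i\ep$. The set
$\sigma_{disc}(T)$ consists of the isolated eigenvalues of finite algebraic
multiplicity, and $\sigma_{ess}(T)=\sigma(T)\setminus\sigma_{disc}(T)$. The
letter $C$ denotes various positive constants, and $f\asymp g$ means
$C^{-1}g\le f\le Cg$. For real $\eta$ we put $M_\pm(\eta)=M_\pm(\eta+i0)$.

\section{Preliminaries}

\subsection{Weyl functions}

Let $q$ be real, continuous and bounded. Then $\dom A=W_2^2(\R)$ and $A^*=JAJ$.
On $\mathfrak D=W_2^2(\R_-)\oplus W_2^2(\R_+)$ the expression
$\ell y=(\sgn x)(-y''+qy)$ satisfies Green's formula
\begin{equation}\label{e Green}
(\ell y,z)-(y,\ell z)=(y'\bar z-y\bar z')(+0)+(y'\bar z-y\bar z')(-0).
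\end{equation}
Let $A_0$ be given by $\ell$ and the conditions $y'(+0)=y'(-0)=0$. It is
selfadjoint and commutes with $J$.

Let $c(\cdot,\la)$, $s(\cdot,\la)$ be the $C^1$ solutions of $\ell y=\la y$ on
$\R$ with $c(0)=s'(0)=1$, $c'(0)=s(0)=0$. They are entire in $\la$. We recall
the following from Weyl theory \cite{LevSar}. For $\la\in\rho(A_0)$, the
solutions that are square integrable on $\R_\pm$ are the multiples of
\[
\Psi_\pm(\cdot,\la)=M_\pm(\la)c(\cdot,\la)-s(\cdot,\la).
\]
This defines the \emph{Weyl functions} $M_\pm$. They are holomorphic, map
$\C_+$ into $\C_+$, and satisfy $M_\pm(\bar\la)=\overline{M_\pm(\la)}$. The
spectrum of $A_0$ is the set of singularities of $M_+$ and $M_-$. Put
\[
D:=M_+-M_-,\qquad \psi_\la(x):=\Psi_\pm(x,\la)\quad\text{for } x\in\R_\pm .
\]
Then $\psi_\la\in\mathfrak D$, $\psi_\la(\pm0)=M_\pm(\la)$ and
$\psi_\la'(\pm0)=-1$. So \eqref{e Green} gives
\begin{equation}\label{e norm}
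\|\psi_\la\|^2=\|\psi_{\bar\la}\|^2=\ep^{-1}\im\bigl(M_+(\la)+M_-(\la)\bigr),
\qquad \ep\ne0.
\end{equation}

\subsection{Finite-zone potentials}\label{ss FZ}

We use the definition of \cite{Lev} and \cite[Subsection 2.4]{KM}. Let
$\mu_0<\mu_1<\dots<\mu_{2N}$ and $R(\la)=\prod_j(\la-\mu_j)$. Let $P,Q,S$ be
real polynomials such that $PS-Q^2=R$, $\deg Q<N$, and
\[
S(\la)=\prod_{j=0}^N(\la-\tau_j),\qquad \tau_0\le\mu_0,\qquad
\tau_j\in[\mu_{2j-1},\mu_{2j}]\quad(j\ge1).
\]
The potential $q$ is \emph{finite-zone} if, for some such data,
\begin{equation}\label{e M}
M_\pm(\la)=r(\pm\la)\pm w(\pm\la),\qquad r:=\frac QS,\qquad
w:=\frac{i\sqrt R}{S}.
\end{equation}
Such a potential is smooth and bounded, and $\sigma(L)$ is the union of the
\emph{bands} $[\mu_0,\mu_1],\ [\mu_2,\mu_3],\ \dots,\ [\mu_{2N},+\infty)$. The
branch of $w$ is holomorphic outside $\sigma(L)\cup\{\tau_j\}$ and is
equivalent to $(-\la)^{-1/2}$ at infinity. It is real in the gaps and has
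purely imaginary boundary values on the bands. Put
\[
E_\pm:=\pm\sigma(L),\qquad E:=E_+\cup E_- .
\]
By \eqref{e M}, $\sigma_{ess}(A_0)=E$, the set $\sigma(A_0)\setminus E$ is
finite, and $\im M_\pm=0$ a.e.\ on $\R\setminus E_\pm$. Also, uniformly in
$\arg\la\in[0,\pi]$,
\begin{equation}\label{e inf}
M_+(\la)\sim i\la^{-1/2},\qquad M_-(\la)\sim-\la^{-1/2}\qquad(\la\to\infty).
\end{equation}
In particular, $D\not\equiv0$ in $\C_+$. Near any $t\in\R$ the restriction of
$D$ to $\C_+$ is a meromorphic function of $(\la-t)^{1/2}$. Hence
\begin{equation}\label{e d}
|D(\la)|\asymp|\la-t|^{d(t)}\qquad(\la\to t)
\end{equation}
for some $d(t)\in\frac12\Z$. This holds in both half-planes and for the
boundary values. In the terminology of \cite{KM}, $t$ is a \emph{generalized
zero} of order $d(t)$ if $d(t)>0$, and a \emph{generalized pole} of order
$-d(t)$ if $d(t)<0$. By \eqref{e inf} and \eqref{e d}, the zeros of $D$ do not
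accumulate at $\infty$ or at real points. So $D$ has finitely many zeros in
$\rho(A_0)$.

For $t\in\sigma(L)$ put
\[
\kappa(t):=\begin{cases}
0,& t \text{ is an interior point of a band},\\
1/2,& t\in\{\mu_j\},\ S(t)\ne0,\\
-1/2,& t\in\{\mu_j\},\ S(t)=0.
\end{cases}
\]

\begin{lemma}\label{l loc}
Let $t\in E_\pm$ and $\kappa=\kappa(\pm t)$. There is $a\in\R$ such that
\begin{align}
M_\pm(\la)-a&=O(|\la-t|^\kappa) &&(\la\to t),\label{e up}\\
\im M_\pm(\eta)&\asymp|\eta-t|^\kappa &&(\eta\to t,\ \eta\in E_\pm).\label{e low}
\end{align}
\end{lemma}

\begin{proof}
Take the upper sign; for the lower one replace $\la$ by $-\la$. The zeros of
$R$ and $S$ are simple, so $|w(\la)|\asymp|\la-t|^\kappa$. The function $r$ has
no pole at $t$. Indeed, if $S(t)=0$, then $t\in\{\mu_j\}$ and
$Q(t)^2=-R(t)=0$. Thus \eqref{e up} holds with $a=r(t)$. On the bands
$\im M_+=|w|$, which gives \eqref{e low}.
\end{proof}

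\subsection{Resolvent criterion}

If $B=B^*$ and $\ep\ne0$, then the spectral theorem gives
\begin{equation}\label{e sa}
\|\Rs_B(\eta+i\ep)\|\le|\ep|^{-1},\qquad
|\ep|\int_\R\|\Rs_B(\eta+i\ep)f\|^2\,d\eta=\pi\|f\|^2 .
\end{equation}
The next statement is the sufficiency part of the criterion of Naboko
\cite{Nab} and Malamud \cite{Mal}; see also van Casteren \cite{vC}. We prove it
by averaging the norm, a device that goes back to Sz.-Nagy \cite{Nagy}.

\begin{theorem}[\cite{Nab,Mal}]\label{t crit}
Let $T$ be a closed densely defined operator in a separable Hilbert space, with
$\sigma(T)\subset\R$. Suppose that for all $f$ and all $\ep\ne0$
\begin{equation}\label{e crit}
\frac{|\ep|}{\pi}\int_\R\Bigl(\|\Rs_T(\eta+i\ep)f\|^2+
\|\Rs_T(\eta+i\ep)^*f\|^2\Bigr)d\eta\le K\|f\|^2 .
\end{equation}
Then $T$ is similar to a selfadjoint operator.
\end{theorem}

\begin{proof}
Write $\Rs=\Rs_T$. For $\ep>0$ define an operator $G_\ep$, $0\le G_\ep\le K$,
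by
\[
(G_\ep f,g)=\frac\ep\pi\int_\R\bigl(\Rs(\la)f,\Rs(\la)g\bigr)\,d\eta .
\]
Let $f\in\dom T$, so that $\Rs(z)Tf=f+z\Rs(z)f$. The functions $z^{-1}$ and
$(\Rs(z)Tf,f)$ belong to the Hardy class $H^2$ in each half-plane
$\pm\im z>\ep$. Their product therefore has zero integral over the boundary
line, whence
\begin{equation}\label{e pv}
\mathrm{p.v.}\!\int_\R\bigl(\Rs(\eta\pm i\ep)f,f\bigr)\,d\eta
=-\|f\|^2\ \mathrm{p.v.}\!\int_\R\frac{d\eta}{\eta\pm i\ep}=\pm\pi i\|f\|^2 .
\end{equation}
Subtract these two equalities and use
$\Rs(\la)-\Rs(\bar\la)=2i\ep\Rs(\bar\la)\Rs(\la)$. By the Schwarz inequality
and \eqref{e crit},
\[
\|f\|^2=\frac\ep\pi\int_\R\bigl(\Rs(\la)f,\Rs(\bar\la)^*f\bigr)\,d\eta
\le(G_\ep f,f)^{1/2}K^{1/2}\|f\| .
\]
Hence $G_\ep\ge K^{-1}$. Next,
\[
\im\bigl(\Rs(\la)Tf,\Rs(\la)f\bigr)=\im\bigl(f,\Rs(\la)f\bigr)+\ep\|\Rs(\la)f\|^2 .
\]
Integrating and using \eqref{e pv} again, we get
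\[
\im(G_\ep Tf,f)=\ep\bigl((G_\ep f,f)-\|f\|^2\bigr)\to0\qquad(\ep\to0).
\]
Let $G$ be a weak limit of $G_{\ep_n}$ for some $\ep_n\to0$. Then
$K^{-1}\le G\le K$, and $G^{1/2}TG^{-1/2}$ is symmetric. Its spectrum is real,
so it is selfadjoint.
\end{proof}

\section{Comparison of $A$ with selfadjoint operators}

For $a\in\R$ let $B_a$ be given by $\ell$ on the functions $y\in\mathfrak D$
with
\[
y'(+0)=y'(-0),\qquad y(+0)+y(-0)=-2a\,y'(+0).
\]
The formulas below are special cases of Krein's resolvent formula; compare
\cite[Section 3]{KKM}.

\begin{proposition}\label{p res}
\begin{description}
\item[(i)] A point $\la\in\rho(A_0)$ lies in $\rho(A)$ if and only if
$D(\la)\ne0$. In that case
\begin{equation}\label{e RA}
\Rs_A(\la)f=\Rs_{A_0}(\la)f-\frac{(Jf,\psi_{\bar\la})}{D(\la)}\,\psi_\la .
\end{equation}
\item[(ii)] The operator $B_a$ is selfadjoint, and \eqref{e key} holds for all
nonreal $\la\in\rho(A)$.
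\end{description}
\end{proposition}

\begin{proof}
Let $u=\Rs_{A_0}(\la)f$. Apply \eqref{e Green} to the pairs
$u,\psi_{\bar\la}$ and $Ju,\psi_{\bar\la}$. This gives
\[
u(+0)+u(-0)=(f,\psi_{\bar\la}),\qquad u(+0)-u(-0)=(Jf,\psi_{\bar\la}).
\]
The solutions $y\in\mathfrak D$ of $\ell y-\la y=f$ with $y'(+0)=y'(-0)$ are
exactly the functions $y=u+\alpha\psi_\la$, $\alpha\in\C$. Such a function lies
in $\dom A$ if and only if $(Jf,\psi_{\bar\la})+\alpha D(\la)=0$. This proves
(i).

It lies in $\dom B_a$ if and only if
$(f,\psi_{\bar\la})+\alpha\bigl(M_+(\la)+M_-(\la)-2a\bigr)=0$. For nonreal
$\la$ the coefficient of $\alpha$ is nonreal. So $\la\in\rho(B_a)$ and
\[
\Rs_{B_a}(\la)f=\Rs_{A_0}(\la)f-
\frac{(f,\psi_{\bar\la})}{M_+(\la)+M_-(\la)-2a}\,\psi_\la .
\]
Comparison with \eqref{e RA} gives \eqref{e key}. By \eqref{e Green}, $B_a$ is
symmetric. Since $\pm i\in\rho(B_a)$, it is selfadjoint.
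\end{proof}

\section{Operators with finite-zone potentials}

From now on $q$ is a finite-zone potential.

\subsection{Spectral properties of $\Aess$ and $\Adisc$}

By Proposition \ref{p res}(i) and Subsection \ref{ss FZ}, the set
$\sigma(A)\setminus E$ is finite. The resolvents of $A$ and $A_0$ differ by an
operator of rank one. So $A-\la$ is Fredholm exactly when $A_0-\la$ is, that
is, for $\la\notin E$. An isolated point $\la$ of the spectrum at which $A-\la$
is Fredholm belongs to $\sigma_{disc}(A)$ (see \cite[Chapter IV, \S5]{Kato}).
Since $E$ has no isolated points, it follows that $\sigma_{ess}(A)=E$ and that
$\sigma_{disc}(A)$ is finite.

Let $P_d$ be the Riesz projection for $\sigma_{disc}(A)$, and let $P_e=I-P_d$.
Their ranges $\Hsp_d$ and $\Hsp_e$ decompose $A$ as
\[
A=\Aess\dotplus\Adisc,\qquad \sigma(\Aess)=E,\qquad
\sigma(\Adisc)=\sigma_{disc}(A),\qquad\dim\Hsp_d<\infty .
\]

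The equivalence of (i)--(iii) below is \cite[Theorem 7.2]{KM}. Condition (iv)
is the additional link that shortens the proof.

\begin{theorem}\label{t main}
The following are equivalent:
\begin{description}
\item[(i)] $\Aess$ is similar to a selfadjoint operator.
\item[(ii)] $\im M_+/D$ and $\im M_-/D$ belong to $L^\infty(\R)$; equivalently,
\eqref{e cond} holds.
\item[(iii)] $d(t)\le\kappa(\pm t)$ for all $t\in E_\pm$ and both signs. In
other words, $D$ has no generalized zeros inside the bands of $E_+$ and $E_-$;
it has no zero of order greater than $1/2$ at $\pm\mu_j$ if $S(\mu_j)\ne0$; and
it has poles of order at least $1/2$ at $\pm\mu_j$ if $S(\mu_j)=0$.
\item[(iv)] For each $t\in E\cup\{\infty\}$ there is $a\in\R$ such that
$\theta_a$ is bounded on the nonreal part of some neighborhood of $t$.
\end{description}
\end{theorem}

The proof is given in Subsection \ref{ss proof}. We first derive
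\cite[Corollaries 7.3 and 7.4]{KM} from it.

\begin{corollary}\label{c ac}
If these conditions hold, then $\Aess$ is similar to a selfadjoint operator
with purely absolutely continuous spectrum.
\end{corollary}

\begin{proof}
Let $V\Aess V^{-1}$ be selfadjoint, with spectral measure $F_0$, and put
$F=V^{-1}F_0V$. Compactly supported functions are dense in $L^2(\R)$. So it
suffices to show that $\nu:=(F(\cdot)P_ef,g)$ is absolutely continuous for
compactly supported $f,g$. This measure is carried by $E$. Its Cauchy transform
$(\Rs_A(\la)P_ef,g)$ differs from $(\Rs_A(\la)f,g)$ by a function holomorphic
near $E$.

By variation of constants, $\Rs_A(\la)$ has the integral kernel
\[
-D(\la)^{-1}\,\Psi_+(\max\{x,y\},\la)\,\Psi_-(\min\{x,y\},\la)\,\sgn y .
\]
Let $t\in E_+$; the case $t\in E_-$ is symmetric. Put $\kappa=\kappa(t)$ and
$h=|\la-t|$. For nonreal $\la$ near $t$ we have $|M_+|\le C(1+h^\kappa)$ by
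\eqref{e up}, and $|D|^{-1}\le Ch^{-\kappa}$ by (iii). Since
$|M_-|\le|M_+|+|D|$,
\[
|(\Rs_A(\la)f,g)|\le C\,\frac{(1+|M_+|)(1+|M_-|)}{|D|}
\le C(h^\kappa+h^{-\kappa}).
\]
At an interior point of a band $\kappa=0$, so $\nu$ has a bounded density
nearby, by the Stieltjes inversion formula. At each of the finitely many band
edges the bound is $O(h^{-1/2})=o(h^{-1})$, so $\nu$ has no atom there.
\end{proof}

\begin{corollary}\label{c pos}
If $L\ge0$, then $A$ is similar to a selfadjoint operator, and the part of that
operator corresponding to $\Aess$ is absolutely continuous.
\end{corollary}

\begin{proof}
Here $E_+\cap E_-\subset\{0\}$. So at almost every real point one of
$\im M_\pm$ vanishes, and $\im M_\pm\le|\im D|\le|D|$. Thus (ii) holds, and it
remains to consider $\Adisc$.

The form $(Lf,g)$ is positive definite on $\Hsp_d$. Otherwise $Lf=0$ for some
nonzero $f\in\Hsp_d$, and $0$ would lie both in $\sigma(L)\subset E$ and in
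$\sigma(\Adisc)$. The operator $\Adisc$ is selfadjoint with respect to this
form, since $(LAf,g)=(JLf,Lg)$ is Hermitian.
\end{proof}

\subsection{Proof of Theorem \ref{t main}}\label{ss proof}

$(i)\Rightarrow(ii)$. Let $\la=\eta+i\ep$ with $\eta\in E$ and $0<\ep<\delta$.
If $\delta$ is small, these points stay away from $\sigma_{disc}(A)$, and
$\Rs_{\Adisc}(\la)$ is bounded on them. Then (i) gives
$\|\Rs_A(\la)\|\le C/\ep$. By \eqref{e norm}, \eqref{e RA} and \eqref{e sa},
\[
\frac{\im M_+(\la)+\im M_-(\la)}{|D(\la)|}
=\ep\,\|\Rs_A(\la)-\Rs_{A_0}(\la)\|\le C+1 .
\]
Letting $\ep\to0$, we obtain the required bound a.e.\ on $E$. Outside $E$ the
functions $\im M_\pm$ vanish a.e.

\medskip
$(ii)\Rightarrow(iii)$. Let $t\in E_\pm$. By \eqref{e low}, (ii) and
\eqref{e d},
\[
|\eta-t|^{\kappa(\pm t)}\le C\,|\eta-t|^{d(t)}
\]
for a.e.\ $\eta\in E_\pm$ close to $t$. Hence $d(t)\le\kappa(\pm t)$.

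\medskip
$(iii)\Rightarrow(iv)$. Let $t\in E_\pm$, and take $a$ from Lemma \ref{l loc}.
By \eqref{e up}, (iii) and \eqref{e d}, we have $|M_\pm-a|\le C|D|$ near $t$.
Therefore
\[
\theta_a=\frac{2(M_\pm-a)}{D}\mp1
\]
is bounded near $t$. For $t=\infty$ take $a=0$ and use \eqref{e inf} together
with $\theta_0(\bar\la)=\overline{\theta_0(\la)}$.

\medskip
$(iv)\Rightarrow(i)$. The set $E\cup\{\infty\}$ is compact in the Riemann
sphere. Cover it by finitely many open neighborhoods as in (iv), chosen
symmetric with respect to $\R$. Let $\Omega$ be their union and
$a_1,\dots,a_n$ the corresponding constants. At a nonreal $\la\in\Omega$ some
$\theta_{a_k}$ is finite and its numerator is nonzero, so $D(\la)\ne0$. Since
$J$ commutes with $A_0$, identity \eqref{e key} gives, for all such $\la$,
\[
\|\Rs_A(\la)f\|\le C\Bigl(\|\Rs_{A_0}(\la)f\|+
\sum_{k=1}^n\|\Rs_{B_{a_k}}(\la)Jf\|\Bigr).
\]
Hence, by \eqref{e sa},
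\begin{equation}\label{e Om}
|\ep|\int_{\{\eta:\ \eta+i\ep\in\Omega\}}\|\Rs_A(\eta+i\ep)f\|^2\,d\eta
\le C\|f\|^2,\qquad f\in L^2(\R),\ \ep\ne0 .
\end{equation}

Now let $T=\Aess$ and $f\in\Hsp_e$. Then $\Rs_T(\la)f=\Rs_A(\la)f$, while
$\Rs_T(\la)^*f$ is the orthogonal projection onto $\Hsp_e$ of
$\Rs_A(\la)^*f=J\Rs_A(\bar\la)Jf$. So \eqref{e Om} bounds the contribution of
$\Omega$ to both terms in \eqref{e crit}. The set $\C\setminus\Omega$ is a
compact subset of $\rho(T)$. On it $\|\Rs_T(\la)\|$, $|\ep|$ and $|\eta|$ are
bounded, so its contribution is also at most $C\|f\|^2$. Thus \eqref{e crit}
holds, and Theorem \ref{t crit} yields (i). \qed

\subsection{An example}

In \cite[Corollary 7.4]{KM} absolute continuity is asserted for the whole
operator $A$. It has to be understood as in Corollary \ref{c pos}, because $A$
may have eigenvalues in the gaps even when $L\ge0$.

\begin{example}[cf.\ {\cite[Example 7.1]{KM}}]
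Let $N=1$, $\mu_0\ge0$, $Q=0$, $P=\la-\mu_2$ and $S=(\la-\mu_0)(\la-\mu_1)$.
Then $D(\la)=w(\la)+w(-\la)$ and $w^2=-P/S$. The function $w=M_+$ increases in
each gap. So it is positive on $(-\infty,\mu_0)$ and runs from $-\infty$ to $0$
on $(\mu_1,\mu_2)$. Consequently $D$ has a zero in $(\mu_1,\mu_2)$. By
Proposition \ref{p res}(i), this zero belongs to $\sigma_{disc}(A)$.
\end{example}

\end{document}
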